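\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\CL}{\mathbf{Cl}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Top}{\mathcal{T}^{\mathrm{o}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Rt}{\mathrm{Rt}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cD}{\ensuremath{(\mathrm{D})}}
\newcommand{\cU}[1]{\ensuremath{(\mathrm{U}_{#1})}}

\title{Uniform Lyndon interpolation for one-variable extensions of the pure logic of necessitation}
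\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the pure logic of necessitation $\N$, extended by an arbitrary set of modal reduction principles, enjoys the uniform Lyndon interpolation property (ULIP). The principles may contain $\Diamond$, and Rosser rules and closed axioms may be added. This strengthens Sato's theorem on a single $\Diamond$-free principle.
We derive the result from a classification of all logics obtained from classical logic by modal axioms and rules in one variable. All of them enjoy Craig interpolation, and the finitely axiomatized ones enjoy uniform interpolation. For each of uniform, Lyndon, and uniform Lyndon interpolation, we give a necessary and sufficient condition on formulae in one variable.
Lastly, we separate these properties. In particular, an extension of $\N$ by one axiom enjoys both uniform and Lyndon interpolation but lacks ULIP.
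\end{abstract}

\section{Introduction}

Closing classical propositional logic $\CL$ under the rule $\varphi/\Box\varphi$ gives the pure logic of necessitation $\N$ of Fitting, Marek, and Truszczy\'nski \cite{FMT92}. In $\N$, provably equivalent formulae are not interchangeable under $\Box$. This suits the study of arbitrary provability predicates, whose common logic is $\N$ by a theorem of Kurahashi \cite{Kur24}. Further conditions on the predicates lead to extensions of $\N$, for instance by $\Box\varphi\to\Box\Box\varphi$, by the Rosser rule $\neg\varphi/\neg\Box\varphi$ \cite{Kur24}, or by the consistency principles $\neg\Box\bot$ and $\Box\varphi\to\Diamond\varphi$ \cite{KK25}.

Kogure and Kurahashi \cite[Problem 7.4]{KK23} proposed the study of interpolation in extensions of $\N$. The properties in question are the Craig (CIP), Lyndon (LIP), uniform (UIP), and uniform Lyndon (ULIP) interpolation properties. The strongest answer known to us is due to Sato \cite{Sat25}. He proved ULIP, for all $m,n\in\mathbb{N}$, of
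\[
\mathbf{NA}_{m,n}=\N+\Box^n\varphi\to\Box^m\varphi
\]
and of its extensions $\mathbf{N^+A}_{m,n}$ and $\mathbf{NRA}_{m,n}$ by the rule $\neg\Box\varphi/\neg\Box\Box\varphi$ and by the Rosser rule, respectively. His cut elimination argument uses the fact that there is only one reduction principle, and that it contains no $\Diamond$.

In this paper, we remove both restrictions. All the axioms and rules above have at most one schematic variable, and we treat \emph{every} logic axiomatized over $\CL$ by such axioms and rules, whatever their shape and number. We call these \emph{one-variable logics}, and prove the following.
\begin{itemize}
\item Every one-variable logic enjoys CIP, and every finitely axiomatized one enjoys UIP. Each of UIP, LIP, and ULIP is equivalent to an explicit condition on formulae in one variable (Theorem \ref{thm:main}).
\item ULIP holds for $\N$ extended by any set of principles $M\varphi\to M'\varphi$, where $M,M'$ are words in $\Box$ and $\Diamond$. One may also add any closed axioms and any rules from a class containing both Rosser rules (Theorem \ref{thm:mrp}). This covers continuum many logics, including the three families of \cite{Sat25}.
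\item Among one-variable extensions of $\N$, all four combinations of UIP and LIP occur, and UIP and LIP together do not imply ULIP (Theorem \ref{thm:sep}).
\end{itemize}
ULIP was introduced by Kurahashi \cite{Kur20} as a common strengthening of UIP and LIP. We know of no earlier logic showing that it is stronger than their conjunction. Our example is not normal.

The bound of one variable is optimal. The distribution axiom of $\mathbf{K}$ has two variables. B\'ilkov\'a \cite{Bil07} showed that $\mathbf{K4}$ lacks UIP, and Marx \cite{Mar95} showed that $\mathbf{K}+\Box\Box\varphi\to\Box\varphi$ lacks CIP.

Section \ref{sec:prelim} fixes notation and recalls related methods. In Section \ref{sec:val}, we decompose each formula into a one-variable part and a \emph{root}, and show that valuations of a one-variable logic can be built one root at a time. Section \ref{sec:crit} uses this construction to prove the classification. We apply it to reduction principles in Section \ref{sec:mrp}, and to the separating examples in Section \ref{sec:sep}.

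\section{Preliminaries}\label{sec:prelim}

Formulae are built from propositional variables and $\bot$ by $\land,\lor,\to,\Box$. We write $\neg\alpha$ for $\alpha\to\bot$, $\top$ for $\neg\bot$, and $\Diamond$ for $\neg\Box\neg$. The length $|\alpha|$ is the number of nodes in the formation tree of $\alpha$, and $\Sub(\alpha)$ is the set of its subformulae. A formula is \emph{closed} if it contains no variable, and \emph{open} otherwise. It is \emph{boxed} if it has the form $\Box\alpha$. We denote by $\B(X)$ the closure of $X\cup\{\bot\}$ under $\land,\lor,\to$.

Variables and boxed formulae are called \emph{atoms}. A \emph{valuation} is an arbitrary assignment of $0$ or $1$ to the atoms, extended to all formulae by the truth tables. Tautologies, tautological consequence, and compactness refer to these valuations.

\subsection{One-variable logics}

Fix a variable $x$. A formula $A$ is \emph{unary} if it contains no variable other than $x$. We write $A(\alpha)$ for the result of substituting $\alpha$ for $x$.

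\begin{definition}
A \emph{unary rule} is an expression $A_1,\dots,A_k/A_0$, where $k\ge0$ and all $A_i$ are unary. It is an \emph{axiom} if $k=0$. Its \emph{instance at $\alpha$} is $A_1(\alpha),\dots,A_k(\alpha)/A_0(\alpha)$.
For a set $\R$ of unary rules, the \emph{one-variable logic} $\CL+\R$ is the least set of formulae that contains the tautologies and is closed under modus ponens and all instances of the rules in $\R$. We put $\N+\R=\CL+(\R\cup\{x/\Box x\})$.
\end{definition}

For such a logic $L$, an \emph{$L$-valuation} is a valuation satisfying every theorem of $L$. By classical completeness, $L\vdash\alpha$ iff every $L$-valuation satisfies $\alpha$. The next observation is needed only for examples. Both parts follow by induction on derivations.

\begin{proposition}\label{prop:easy}
Let $L=\N+X$, where $X$ is a set of unary axioms.
\begin{enumerate}
\item If erasing all boxes turns each member of $X$ into a tautology, then it turns each theorem of $L$ into a tautology.
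\item A valuation that satisfies all instances of $X$, and satisfies $\Box\alpha$ for each theorem $\alpha$ of $L$, is an $L$-valuation.
\end{enumerate}
\end{proposition}

\subsection{Signs and interpolation properties}

An occurrence of a subformula has sign $+$ if it lies in the antecedents of an even number of implications, and sign $-$ otherwise. Let $\sg_\varphi(\alpha)\subseteq\{+,-\}$ be the set of signs of the occurrences of $\alpha$ in $\varphi$. We write the four sets of signs as $\emptyset,+,-,\pm$. For a sign $\bullet$, let $\V^\bullet(\varphi)$ be the set of variables occurring in $\varphi$ with that sign, and let $\V(\varphi)=\V^+(\varphi)\cup\V^-(\varphi)$.

\begin{definition}
A \emph{Lyndon interpolant} of $\varphi\to\psi$ in $L$ is a formula $\chi$ with $L\vdash\varphi\to\chi$, $L\vdash\chi\to\psi$, and $\V^\bullet(\chi)\subseteq\V^\bullet(\varphi)\cap\V^\bullet(\psi)$ for both signs. The logic $L$ enjoys \emph{LIP} if every provable implication has one.

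For finite sets $P^+,P^-$ of variables, a \emph{post-interpolant} of $(\varphi,P^+,P^-)$ is a formula $\chi$ such that:
\begin{enumerate}
\item $L\vdash\varphi\to\chi$, and $\V^\bullet(\chi)\subseteq\V^\bullet(\varphi)\setminus P^\bullet$ for both signs;
\item if $L\vdash\varphi\to\psi$, and $\V^\bullet(\psi)\cap P^\bullet=\emptyset$ for both signs, then $L\vdash\chi\to\psi$.
\end{enumerate}
The logic $L$ enjoys \emph{ULIP} if these always exist. Dropping all signs defines \emph{Craig interpolants}, \emph{CIP}, post-interpolants of $(\varphi,P)$, and \emph{UIP}.
\end{definition}

ULIP implies UIP, by taking $P^+=P^-$, and LIP, by taking $P^\bullet=\V^\bullet(\varphi)\setminus\V^\bullet(\psi)$ \cite{Kur20}.

\subsection{Related methods}

Treating boxed formulae as propositional atoms is an established route to interpolation. Kogure and Kurahashi \cite{KK23}, following Sidon, use it to prove UIP of the bimodal logic $\mathbf{GR}$. They also obtain Lyndon interpolants with control over the signs of boxed subformulae. Sato's propositionalization \cite{Sat25} makes the translation into atoms sensitive to signs. We keep this point of view, but use neither a translation nor a sequent calculus. Extending partial two-valued valuations is the semantic counterpart of analyticity in the work of Lahav and Zohar \cite{LZ19}. Our types, which record the values of many unary contexts of one formula at once, resemble the look-ahead semantics of Caleiro and Marcelino \cite{CM21}. The passage from amalgamation of valuations to interpolation is the usual Robinson-style argument. Our proofs do not depend on results from these papers.

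\section{Valuations for one-variable logics}\label{sec:val}

Throughout this section and the next, $L=\CL+\R$ is a one-variable logic.

\begin{definition}
A \emph{template} for $\R$ is a set $\T$ of unary formulae satisfying the conditions below. Here $\Top$ and $\Sigma$ denote the sets of open and closed members of $\T$.
\begin{enumerate}
\item $\T$ contains $\bot$ and $\Box x$, and is closed under subformulae.
\item If $s,t\in\Top$, then $s(t)\in\Top$.
\item All premises and conclusions of rules in $\R$ belong to $\B(\T)$.
\item $\Sigma$ is finite, or is the set of all closed formulae.
\end{enumerate}
\end{definition}

The set of all unary formulae is always a template. Suppose that only finitely many closed formulae occur as subformulae in $\R$, and let $\Sigma$ consist of these and $\bot$. Then the unary formulae whose closed subformulae all lie in $\Sigma$ form a template with finite $\Sigma$. From now on, we fix any template $\T$.

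\begin{definition}
A \emph{root} is an open formula that is not of the form $t(\beta)$ with $t\in\Top\setminus\{x\}$.
\end{definition}

\begin{proposition}\label{prop:root}
Every open formula $\alpha$ equals $t(\theta)$ for a unique $t\in\Top$ and a unique root $\theta$. We call $\theta$ the root of $\alpha$.
\end{proposition}
\begin{proof}
Existence follows by induction on $|\alpha|$, since $\Top$ is closed under composition. Suppose that $s(\eta)=t(\theta)$, where $s,t\in\Top$ and $\eta,\theta$ are roots with $|\eta|\le|\theta|$.

We show by induction on $s$ that $\theta=r(\eta)$ for some $r\in\Top$. If $t=x$, take $r=s$. If $s=x$, comparing lengths gives $t=x$. Otherwise $s$ and $t$ have the same main connective. Take an open immediate subformula $s'$ of $s$ and the corresponding subformula $t'$ of $t$. Then $t'(\theta)=s'(\eta)$ is open, so $t'$ is open and the induction hypothesis applies.

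Since $\theta$ is a root, $r=x$ and $\eta=\theta$. Finally, $s(\theta)=t(\theta)$ implies $s=t$ for all unary $s,t$, again by induction on $s$. If one of them is closed, both are closed and they are equal. If both are open and one is $x$, so is the other by length. Otherwise we compare immediate subformulae.
\end{proof}

Since $\Box x\in\T$, no root is boxed. Hence the open boxed formulae are exactly the $t(\theta)$ with $\theta$ a root and $t\in\Top$ boxed, and each is longer than its root.

\begin{definition}
Let $H\subseteq\B(\Sigma\cup\{x\})$. We write $H\Vdash A$ if $A$ lies in the least subset of $\B(\T)$ that
\begin{itemize}
\item includes $H$ and $L\cap\B(\Sigma)$,
\item is closed under tautological consequence within $\B(\T)$, and
\item is closed under the instances of the rules in $\R$ at members of $\Top$.
\end{itemize}
An \emph{$H$-type} is an assignment to the atoms in $\T$ that satisfies every $A$ with $H\Vdash A$. We write $h$ for $\{h\}$. A \emph{constraint} is a formula $h\in\B(\Sigma\cup\{x\})$ with $L\vdash h(\top)\lor h(\bot)$.
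\end{definition}

Thus $H\Vdash A$ iff all $H$-types satisfy $A$. If $L$ is consistent and $\Sigma=\{\bot\}$, every constraint is tautologically equivalent to $\top$, $x$, or $\neg x$. For any formula $\alpha$, induction on the definition of $\Vdash$ gives:
\begin{equation}\label{eq:sound}
\text{if $H\Vdash A$, and $L\vdash g(\alpha)$ for all $g\in H$, then $L\vdash A(\alpha)$.}
\end{equation}
For a valuation $v$, we define $v_\alpha$ on $\B(\T)$ by $v_\alpha(A)=v(A(\alpha))$.

\begin{definition}
We define the following two notions by simultaneous recursion on $n\ge1$.
\begin{itemize}
\item A valuation $v$ is \emph{$n$-good} if it satisfies the closed theorems of $L$, and $v_\eta$ is an $H_\eta$-type for every root $\eta$ with $|\eta|<n$.
\item For a root $\theta$ of length $n$, $H_\theta$ is the set of $g\in\B(\Sigma\cup\{x\})$ such that every $n$-good valuation satisfies $g(\theta)$.
\end{itemize}
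A valuation is \emph{good} if it is $n$-good for all $n$. We say that $u$ \emph{fits $v$ at $\theta$} if $u$ is an $H_\theta$-type that agrees with $v_\theta$ on $\Sigma\cup\{x\}$.
\end{definition}

The set $H_\theta$ contains $\top$ and is closed under $\land$, and derivations are finite. So the set of $H_\theta$-types is the intersection of the sets of $h$-types for $h\in H_\theta$. These form a downward directed family of closed sets in the compact space of assignments.

\begin{proposition}\label{prop:fit}
Let $\theta$ be a root.
\begin{enumerate}
\item Every $L$-valuation is good.
\item Every $h\in H_\theta$ is a constraint and satisfies $L\vdash h(\theta)$.
\item If $v$ is $|\theta|$-good, then some type fits $v$ at $\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $L$-valuation is $1$-good. Suppose that all are $n$-good, and let $\eta$ be a root of length $n$. Then $L\vdash g(\eta)$ for all $g\in H_\eta$. By \eqref{eq:sound}, $v_\eta$ is an $H_\eta$-type for every $L$-valuation $v$. This proves (1) by induction. It also proves (2), because $h(\theta)\to h(\top)\lor h(\bot)$ is a tautology.

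For (3), by compactness it suffices to find, for each $h\in H_\theta$, an $h$-type agreeing with $v_\theta$ on $\Sigma\cup\{x\}$. We use the classical solutions of a Boolean equation. Let $\kappa=h(\top)$ if $v(\theta)=1$, and $\kappa=\neg h(\bot)$ otherwise. In both cases $h(\top)\lor h(\bot)\to h(\kappa)$ is a tautology, so $L\vdash h(\kappa)$. If $h\Vdash A$, then $A(\kappa)$ is a closed theorem by \eqref{eq:sound}. Hence $v_\kappa$ is an $h$-type. Since $v(h(\theta))=1$, we also have $v(\kappa)=v(\theta)$.
\end{proof}

\begin{definition}
Let $v$ be $n$-good. \emph{Stage $n$} consists in choosing, for each root $\theta$ of length $n$, a type $u_\theta$ that fits $v$ at $\theta$, and resetting the value of $t(\theta)$ to $u_\theta(t)$ for every boxed $t\in\Top$. A \emph{run} from $v$ performs stages $n,n+1,\dots$ in succession. Unless stated otherwise, a run begins with stage $1$.
\end{definition}

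Stage $n$ is well defined by Proposition \ref{prop:root}. It changes only open boxed formulae with roots of length $n$, and these have length greater than $n$. Its result is therefore $(n+1)$-good, and Proposition \ref{prop:fit} (3) shows that the run can continue, whatever choices have been made. Each atom is reset at most once, so the run has a limit $v'$, its \emph{outcome}. We shall use these properties:
\begin{itemize}
\item variables and closed formulae keep their initial values;
\item when stage $|\theta|$ begins, all subformulae of $\theta$ have their final values;
\item $v'_\theta=u_\theta$ for each root $\theta$ treated in the run, and $v'$ is good.
\end{itemize}

\begin{theorem}[Gluing]\label{thm:glue}
The good valuations are exactly the $L$-valuations. In particular, the outcome of every run is an $L$-valuation. For a root $\theta$ and $A\in\B(\T)$, we have $L\vdash A(\theta)$ iff $H_\theta\Vdash A$.
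\end{theorem}
\begin{proof}
Let $G$ be the set of formulae true under all good valuations. By Proposition \ref{prop:fit} (1), $G\subseteq L$. We first claim that $A(\theta)\in G$ iff $H_\theta\Vdash A$.

The direction from right to left holds by definition. Suppose that $A(\theta)\in G$, and let $u$ be an $H_\theta$-type. The $|\theta|$-good valuations are the models of a set of formulae. If $u$ fitted none of them at $\theta$, compactness would give $g\in\B(\Sigma\cup\{x\})$ with $u(g)=1$ and $\neg g\in H_\theta$, which is impossible. So $u$ fits some $|\theta|$-good valuation. Run from that valuation, beginning with stage $|\theta|$ and choosing $u_\theta=u$. The outcome is good, so $u(A)=1$. This proves the claim.

It remains to show $L\subseteq G$. The set $G$ contains the tautologies and is closed under modus ponens. Consider the instance at $\alpha$ of a rule $A_1,\dots,A_k/A_0$ in $\R$, with its premises in $G$. If $\alpha$ is closed, then $A_0(\alpha)$ is a closed theorem because $G\subseteq L$, so it lies in $G$. Otherwise $\alpha=t(\theta)$ with $t\in\Top$ and $\theta$ a root. By the claim, $H_\theta\Vdash A_i(t)$ for $1\le i\le k$. Hence $H_\theta\Vdash A_0(t)$, and $A_0(\alpha)\in G$.
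\end{proof}

\section{Criteria for interpolation}\label{sec:crit}

\begin{definition}
Let $K$ be a set of signs.
\begin{itemize}
\item A \emph{$K$-formula} is a formula $A\in\B(\T)$ with $\sg_A(x)\subseteq K$.
\item For types $u,u'$, we write $u\preceq_K u'$ if $u(A)\le u'(A)$ for all $K$-formulae $A$.
\item For $a,b\in\{0,1\}$, we write $a\le_K b$ if $+\in K$ implies $a\le b$, and $-\in K$ implies $a\ge b$.
\item $\Con_K(H,A)$ is the set of $K$-formulae $C$ with $H\Vdash A\to C$. A subset $\Gamma$ of it is a \emph{base} if for each $C\in\Con_K(H,A)$ there is $C'\in\Gamma$ with $H\Vdash C'\to C$.
\end{itemize}
\end{definition}

The relation $\preceq_\pm$ is equality, and $\preceq_-$ is the converse of $\preceq_+$. The relation $\preceq_\emptyset$ is agreement on $\Sigma$, and is implied by each of the others. Upper and lower bounds always refer to $\preceq_+$.

\begin{definition}
We consider the following conditions on $L$.
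\begin{description}
\item[\cD] For every constraint $h$, any two $h$-types $u_1,u_2$ that agree on $\Sigma$ have, among the $h$-types, an upper bound $u$ and a lower bound $u'$ with
\[
u(x)=\max(u_1(x),u_2(x)),\qquad u'(x)=\min(u_1(x),u_2(x)).
\]
\item[\cU{K}] For every constraint $h$ and every $A\in\B(\T)$, the set $\Con_K(h,A)$ has a one-element base $\{A^K\}$.
\end{description}
\end{definition}

Condition \cU{\pm} always holds, with $A^\pm=A$. Condition \cU{\emptyset} holds if $\Sigma$ is finite, since $\B(\Sigma)$ is then finite up to tautological equivalence. By compactness and Proposition \ref{prop:fit} (2), \cD\ implies the same statement with $H_\theta$ in place of $h$, for every root $\theta$.

\subsection{Constructing interpolants}

\begin{proposition}\label{prop:pull}
If an $H$-type $u_2$ satisfies a base of $\Con_K(H,A)$, then there is an $H$-type $u_1$ with $u_1(A)=1$ and $u_1\preceq_K u_2$.
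\end{proposition}
\begin{proof}
We need an $H$-type that satisfies $A$ and falsifies every $K$-formula false under $u_2$. If there is none, compactness puts a finite disjunction of such formulae in $\Con_K(H,A)$. But $u_2$ satisfies all of $\Con_K(H,A)$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
Let $I,J$ be sets of signs. Assume that \cD\ holds, or that $I,J\in\{\emptyset,\pm\}$. Let $u_0,u_1,u_2$ be $H_\theta$-types that agree on $\Sigma$, with
\[
u_1\preceq_{I\cap J}u_2\quad\text{and}\quad u_1(x)\le_I u_0(x)\le_J u_2(x).
\]
Then there is an $H_\theta$-type $u$ with $u(x)=u_0(x)$ and $u_1\preceq_I u\preceq_J u_2$.
\end{proposition}
\begin{proof}
If $I=\pm$, take $u_1$. If $J=\pm$, take $u_2$. If $I=J=\emptyset$, take $u_0$. If $I=J$ is a singleton, then $u_0(x)=u_i(x)$ for some $i\in\{1,2\}$, and we take $u_i$.

In the remaining cases \cD\ holds, and either $I\subseteq\{+\}$ and $J\subseteq\{-\}$, or the reverse. In the first case, $u$ has to lie above $u_1$ if $I\ne\emptyset$, and above $u_2$ if $J\ne\emptyset$. Each $u_i$ concerned has $u_i(x)\le u_0(x)$. Starting from $u_0$, we take upper bounds with these $u_i$ by \cD, which leaves the value of $x$ unchanged. The reverse case uses lower bounds.
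\end{proof}

We treat two cases together. In the \emph{Craig case}, nothing is assumed about $L$, and $K$ ranges over $\emptyset,\pm$. In the \emph{Lyndon case}, \cD\ is assumed, and $K$ ranges over all four sets of signs.

\begin{definition}
For a formula $\varphi$, let $\Rt(\varphi)$ be the finite set of roots of its open boxed subformulae. For $\theta\in\Rt(\varphi)$, let $X_\theta$ consist of $x$ and the boxed $t\in\Top$ with $t(\theta)\in\Sub(\varphi)$. A \emph{$\theta$-diagram} is a conjunction, in a fixed order, of one of $t,\neg t$ for each $t\in X_\theta$.

For each $\theta\in\Rt(\varphi)$, each $\theta$-diagram $A$, and each $K$, choose a base $\Gamma(\theta,A,K)$ of $\Con_K(H_\theta,A)$. The whole set is always a possible choice. Let $\Lambda(\varphi)$ consist of the variables and closed subformulae of $\varphi$, their negations, and all $C(\theta)$ with $C\in\Gamma(\theta,A,K)$.
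\end{definition}

\begin{theorem}\label{thm:interp}
If $L\vdash\varphi\to\psi$, then some conjunction of disjunctions of members of $\Lambda(\varphi)$ is a Craig, respectively Lyndon, interpolant of $\varphi\to\psi$.
\end{theorem}
\begin{proof}
In the Lyndon case, let $I=\sg_\varphi$ and $J=\sg_\psi$. In the Craig case, define $I$ and $J$ in the same way, but replace every nonempty value by $\pm$. Put $K(\alpha)=I(\alpha)\cap J(\alpha)$. Let $\Lambda'\subseteq\Lambda(\varphi)$ consist of:
\begin{enumerate}
\item[(i)] the closed subformulae of $\varphi$ and their negations;
\item[(ii)] $p$ if $+\in K(p)$, and $\neg p$ if $-\in K(p)$, for each variable $p$;
\item[(iii)] $C(\theta)$ for $\theta\in\Rt(\varphi)$, a $\theta$-diagram $A$, and $C\in\Gamma(\theta,A,K(\theta))$.
\end{enumerate}
All these formulae meet the variable condition for an interpolant. For (iii) in the Lyndon case, $\theta$ occurs in both $\varphi$ and $\psi$ with every sign that $x$ has in $C$. In the Craig case, $C$ is closed unless $\theta$ occurs in both.

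Let $\Delta$ be the set of finite disjunctions $\delta$ of members of $\Lambda'$ with $L\vdash\varphi\to\delta$. By compactness, it suffices to show that every $L$-valuation $v_2$ satisfying $\Delta$ satisfies $\psi$. Fix such a $v_2$. No disjunction of formulae false under $v_2$ is in $\Delta$. So compactness gives an $L$-valuation $v_1$ with $v_1(\varphi)=1$ and $v_1\le v_2$ on $\Lambda'$. We shall construct an $L$-valuation $v$ such that, for all $\alpha$,
\begin{equation}\label{eq:inv}
v_1(\alpha)\le_{I(\alpha)}v(\alpha)\le_{J(\alpha)}v_2(\alpha).
\end{equation}
Since $+\in I(\varphi)$ and $+\in J(\psi)$, this gives $1=v(\varphi)\le v(\psi)\le v_2(\psi)$, as required.

Each half of \eqref{eq:inv} passes from $\alpha_1,\alpha_2$ to $\alpha_1\land\alpha_2$, $\alpha_1\lor\alpha_2$, and $\alpha_1\to\alpha_2$. Indeed, every sign of the compound is inherited by its components, reversed in the case of an antecedent. So we only need to secure \eqref{eq:inv} for atoms.

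\paragraph{The initial valuation.}
On closed formulae, let $v$ agree with $v_2$. Then \eqref{eq:inv} holds for them by (i). For a variable $p$, (ii) gives $v_1(p)\le_{K(p)}v_2(p)$. If the two values differ, this says that one particular sign is missing from $I(p)$ or from $J(p)$. Hence $v_1(p)\le_{I(p)}v_2(p)$ or $v_1(p)\le_{J(p)}v_2(p)$. Put $v(p)=v_2(p)$ in the first case, and $v(p)=v_1(p)$ otherwise. Give the remaining atoms any values. This valuation is $1$-good, and we run from it.

\paragraph{The choice at a root $\theta$.}
Suppose that \eqref{eq:inv} holds for the open boxed formulae with shorter roots. Then it holds for all atoms in $\theta$, and hence for $\theta$. Let $u_0$ be any type fitting the current valuation at $\theta$, and let $u_2=(v_2)_\theta$.

If $\theta\in\Rt(\varphi)$, let $A$ be the $\theta$-diagram true under $(v_1)_\theta$. For each $C\in\Gamma(\theta,A,K(\theta))$ we have $v_1(C(\theta))=1$, so $u_2(C)=1$ by (iii). Proposition \ref{prop:pull} gives an $H_\theta$-type $u_1\preceq_{K(\theta)}u_2$ that satisfies $A$, and so agrees with $(v_1)_\theta$ on $X_\theta$. In particular, $u_1(x)=v_1(\theta)$. By \eqref{eq:inv} for $\theta$ and Proposition \ref{prop:sandwich}, there is a fitting type $u$ with
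\[
u_1\preceq_{I(\theta)}u\preceq_{J(\theta)}u_2.
\]
If $\theta\notin\Rt(\varphi)$, we apply Proposition \ref{prop:sandwich} with $u_1=u_2$ and the sets $\emptyset$ and $J(\theta)$. This gives a fitting type $u\preceq_{J(\theta)}u_2$. In both cases we choose $u_\theta=u$.

Let $t\in\Top$ be boxed. If $+\in J(t(\theta))$, then $t$ is a $J(\theta)$-formula. If $-\in J(t(\theta))$, then $\neg t$ is one. So $u\preceq_{J(\theta)}u_2$ gives the right half of \eqref{eq:inv} for $t(\theta)$. The left half is vacuous unless $t(\theta)\in\Sub(\varphi)$. In that case $\theta\in\Rt(\varphi)$ and $u_1(t)=v_1(t(\theta))$, and the left half follows in the same way from $u_1\preceq_{I(\theta)}u$.

The outcome of the run thus satisfies \eqref{eq:inv}, and it is an $L$-valuation by Theorem \ref{thm:glue}.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that $\Lambda(\varphi)$ is finite. Then every $(\varphi,P)$, respectively every $(\varphi,P^+,P^-)$, has a post-interpolant in $\B(\Lambda(\varphi))$.
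\end{corollary}
\begin{proof}
Consider the disjunctions of subsets of $\Lambda(\varphi)$ that satisfy condition (1) for a post-interpolant, and let $\chi$ be their conjunction. For any $\psi$ as in condition (2), each conjunct of the interpolant from Theorem \ref{thm:interp} is equivalent to one of these disjunctions. So $L\vdash\chi\to\psi$.
\end{proof}

To obtain a finite $\Lambda(\varphi)$ from the conditions \cU{K}, we replace $H_\theta$ by a single constraint.

\begin{proposition}\label{prop:principal}
If \cU{\emptyset} holds, then for every root $\theta$ there is $h\in H_\theta$ such that the $h$-types are exactly the $H_\theta$-types.
\end{proposition}
\begin{proof}
It suffices to find $h\in H_\theta$ with $h\Vdash g$ for all $g\in H_\theta$. If $\Sigma$ is finite, then $H_\theta$ is finite up to tautological equivalence, and we take a conjunction.

Otherwise $\Sigma$ contains all closed formulae, and we use induction on $|\theta|$. The roots in $\Rt(\theta)=\Rt(\neg\theta)$ are shorter than $\theta$. By the induction hypothesis and \cU{\emptyset}, we can choose $\Lambda(\theta)$ and $\Lambda(\neg\theta)$ finite in the Craig case. Corollary \ref{cor:finite} gives closed post-interpolants $\delta_1$ of $(\theta,\V(\theta))$ and $\delta_0$ of $(\neg\theta,\V(\theta))$. Put
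\[
h=(x\to\delta_1)\land(\neg x\to\delta_0).
\]
Then $L\vdash h(\theta)$. A run beginning with stage $|\theta|$ turns any $|\theta|$-good valuation into an $L$-valuation without changing the value of $h(\theta)$. Hence $h\in H_\theta$.

For $g\in H_\theta$, the logic $L$ proves $\theta\to g(\top)$ and $\neg\theta\to g(\bot)$. So $\delta_1\to g(\top)$ and $\delta_0\to g(\bot)$ are closed theorems. Together with $h$, they tautologically imply $g$.
\end{proof}

\subsection{Necessity of the conditions}

Fix a constraint $h$ and distinct variables $p,q$. Put
\[
\hat p=\neg h(\bot)\lor(h(\top)\land p),\qquad \hat q=\neg h(\bot)\lor(h(\top)\land q).
\]
Both $\hat p\lor\hat q$ and $\hat p\land\hat q$ are roots, since no proper subformula of them contains both variables. For an $h$-type $u$, a \emph{start for $u$} is a $1$-good valuation that agrees with $u$ on $\Sigma$ and gives $p$ and $q$ the value $u(x)$.

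\begin{proposition}\label{prop:test}
Let $\theta$ be $\hat p\lor\hat q$ or $\hat p\land\hat q$.
\begin{enumerate}
\item Every $h$-type $u$ has a start. Throughout any run from a start for $u$, the formulae $\hat p,\hat q,\theta$ have the value $u(x)$.
\item The $h$-types are exactly the $H_\theta$-types. Consequently, $L\vdash A(\theta)$ iff $h\Vdash A$, for $A\in\B(\T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $u$ satisfies $L\cap\B(\Sigma)$, compactness gives an $L$-valuation agreeing with $u$ on $\Sigma$. Resetting $p,q$ gives a start. As $u(h)=1$, the formula $h(\top)$ is true if $u(x)=1$, and $h(\bot)$ is true if $u(x)=0$. This yields the stated values. A run does not change them, because $\theta$ has no open boxed subformula.

(2) The formula $h(\top)\lor h(\bot)\to h(\theta)$ is a tautology whose antecedent is a closed theorem. So $h\in H_\theta$. Conversely, let $g\in H_\theta$ and let $u$ be an $h$-type. For the outcome $v$ of a run from a start for $u$, we have $u(g)=v(g(\theta))=1$. Hence $h\Vdash g$, and the two sets of types coincide. Theorem \ref{thm:glue} gives the last assertion.
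\end{proof}

In particular, a run from a start for $u$ may choose $u$ at $\theta$.

\begin{proposition}\label{prop:necD}
If $L$ enjoys LIP, then \cD\ holds.
\end{proposition}
\begin{proof}
Suppose that $h$-types $u_1,u_2$ agree on $\Sigma$ but have no upper bound giving $x$ the value $e=\max(u_1(x),u_2(x))$. By compactness, there are $+$-formulae $A_1,A_2$ with $u_i(A_i)=1$ such that no $h$-type giving $x$ the value $e$ satisfies $A_1\land A_2$.

Let $\theta=\hat p\lor\hat q$. Take starts for $u_1$ and $u_2$ that differ at most on the atoms $p,q$. Run from them to obtain $L$-valuations $v_1,v_2$ with $(v_i)_\theta=u_i$. These agree on closed formulae.

\paragraph{Case 1: $e=1$.}
Add the conjunct $x$ to an $A_i$ with $u_i(x)=1$. Then $L\vdash A_1(\theta)\to\neg A_2(\theta)$. Variables occur only positively in the antecedent and only negatively in the consequent, so a Lyndon interpolant is closed. It is true under $v_1$ and false under $v_2$, a contradiction.

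\paragraph{Case 2: $e=0$.}
Now the two starts coincide. We let the two runs make the same choice at every root not containing $\theta$ as a subformula. This is possible by induction on the stage, since the value of a formula not containing $\theta$ depends only on the start and on choices at such roots. Thus $v_1$ and $v_2$ agree on all formulae not containing $\theta$.

We have $h\Vdash A_1\land A_2\to x$, and hence
\[
L\vdash (A_1(\theta)\land\neg\hat p)\to(A_2(\theta)\to\hat q).
\]
A Lyndon interpolant $\chi$ has no positive occurrence of $p$ and no negative occurrence of $q$. So it does not contain $\theta$. But $v_1$ satisfies the antecedent and $v_2$ falsifies the consequent. Hence $v_1(\chi)\ne v_2(\chi)$, a contradiction.

\medskip
For lower bounds, use $-$-formulae $A_i$, the root $\theta=\hat p\land\hat q$, and $e=\min(u_1(x),u_2(x))$. If $e=0$, argue as in Case 1 with the conjunct $\neg x$. If $e=1$, argue as in Case 2 with
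\[
L\vdash(A_1(\theta)\land\hat p)\to(A_2(\theta)\to\neg\hat q).
\]
Here an interpolant has no negative $p$ and no positive $q$, so again it does not contain $\theta$.
\end{proof}

\begin{proposition}\label{prop:necU}
If $L$ enjoys UIP, then \cU{\emptyset} holds. If $L$ enjoys ULIP, then \cU{+} and \cU{-} hold.
\end{proposition}
\begin{proof}
Let $h$ be a constraint, $A\in\B(\T)$, and $\theta=\hat p\lor\hat q$. For the first assertion, we may assume that $\Sigma$ contains all closed formulae. By Proposition \ref{prop:test} (2), a post-interpolant of $(A(\theta),\{p,q\})$ serves as $A^\emptyset$.

Now assume ULIP. Then \cD\ holds by Proposition \ref{prop:necD}. Let $\bullet$ be a sign and $\circ$ its opposite. Let $\chi$ be a post-interpolant of $A(\theta)$ for $P^\bullet=\emptyset$ and $P^\circ=\{p,q\}$. Put $\Gamma=\Con_\bullet(h,A)$ and $J=\sg_\chi$. Then $L\vdash\chi\to C(\theta)$ for all $C\in\Gamma$, and $J(p),J(q),J(\theta)\subseteq\{\bullet\}$.

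We claim that every $L$-valuation $v_2$ satisfying all these $C(\theta)$ satisfies $\chi$. By Proposition \ref{prop:pull}, there is an $h$-type $u_1\preceq_\bullet(v_2)_\theta$ satisfying $A$. If $u_1(x)=v_2(\theta)$, let $w=v_2$. Otherwise obtain $w$ from $v_2$ by resetting $p,q$ to $u_1(x)$, which is then $0$ if $\bullet=+$ and $1$ if $\bullet=-$. In both cases $w(\theta)=u_1(x)$, and $w(r)\le_{J(r)}v_2(r)$ for every variable $r$.

Run from $w$, maintaining $v(\alpha)\le_{J(\alpha)}v_2(\alpha)$ as for the right half of \eqref{eq:inv}. At $\theta$ choose $u_1$, which fits and satisfies $u_1\preceq_{J(\theta)}(v_2)_\theta$. At any other root $\eta$, Proposition \ref{prop:sandwich} with the sets $\emptyset$ and $J(\eta)$ supplies a fitting type $u\preceq_{J(\eta)}(v_2)_\eta$. The outcome $v$ satisfies $A(\theta)$, so $1=v(\chi)\le v_2(\chi)$. This proves the claim.

Since $\Gamma$ is closed under $\land$, compactness gives $C_0\in\Gamma$ with $L\vdash C_0(\theta)\to\chi$. By Proposition \ref{prop:test} (2), $h\Vdash C_0\to C$ for all $C\in\Gamma$.
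\end{proof}

\begin{theorem}[Classification]\label{thm:main}
Let $\R$ be any set of unary rules, let $L=\CL+\R$, and fix any template for $\R$.
\begin{enumerate}
\item $L$ enjoys CIP.
\item $L$ enjoys UIP iff \cU{\emptyset} holds. In particular, $L$ enjoys UIP if $\R$ is finite, or more generally has only finitely many closed subformulae.
\item $L$ enjoys LIP iff \cD\ holds.
\item $L$ enjoys ULIP iff \cD, \cU{\emptyset}, \cU{+}, and \cU{-} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:interp} gives (1) and sufficiency in (3). Under the conditions in (2) or (4), Proposition \ref{prop:principal} lets us choose every $\Gamma(\theta,A,K)$ to be a singleton. Then $\Lambda(\varphi)$ is finite, and Corollary \ref{cor:finite} applies. Necessity follows from Propositions \ref{prop:necD} and \ref{prop:necU}. For the second sentence of (2), use a template with finite $\Sigma$.
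\end{proof}

\section{ULIP of $\N$ with modal reduction principles}\label{sec:mrp}

A \emph{modality} is a finite word in $\Box$ and $\neg$, possibly empty. It is \emph{even} or \emph{odd} according to its number of negations. Every word in $\Box$ and $\Diamond$ is an even modality.

\begin{definition}
A \emph{reduction rule} is a unary rule such that:
\begin{itemize}
\item its premises, if any, are Boolean combinations of formulae $Mx$ with $M$ a modality;
\item its conclusion is $Mx$ for a modality $M$, or is $Mx\to M'x$ for modalities $M,M'$ of the same parity.
\end{itemize}
\end{definition}

All modal reduction principles are reduction rules. So are necessitation, the Rosser rules $\neg\Box^kx/\neg\Box^{k+1}x$, the rule $\Box x/x$, and L\"ob's rule $(\Box x\to x)/x$. We also allow closed axioms. For normal logics, these are known to preserve ULIP \cite{Kur20}.

\begin{theorem}\label{thm:mrp}
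Let $\R$ be any set of reduction rules and closed axioms. Then $\CL+\R$ enjoys ULIP. If $\R$ consists of reduction rules only, then post-interpolants of $\varphi$ can be taken in $\B(\Sub(\varphi))$.
\end{theorem}
\begin{proof}
Let $\Sigma=\{\bot\}$ if there are no closed axioms, and let $\Sigma$ be the set of all closed formulae otherwise. Then $\T=\Sigma\cup\{Mx\mid M\text{ is a modality}\}$ is a template. We verify the conditions of Theorem \ref{thm:main} (4).

Fix a constraint $h$. Let $Z$ be the set of formulae $A$ with $h\Vdash A$ that have one of the two forms allowed for the conclusion of a reduction rule. These forms are preserved by substituting members of $\Top$ for $x$. So the $h$-types are exactly the assignments satisfying $h$, $L\cap\B(\Sigma)$, and $Z$.

\paragraph{Condition \cD.}
Let $u_1,u_2$ be $h$-types that agree on $\Sigma$. Define $u_1\sqcup u_2$ to agree with them on $\Sigma$, and on open atoms put
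\[
(u_1\sqcup u_2)(Mx)=
\begin{cases}
\max(u_1(Mx),u_2(Mx))&\text{if $M$ is even,}\\
\min(u_1(Mx),u_2(Mx))&\text{if $M$ is odd.}
\end{cases}
\]
Define $u_1\sqcap u_2$ by exchanging $\max$ and $\min$. Negation also exchanges them, so these equations hold for every modality $M$. It follows that both assignments satisfy $Z$. Each agrees with $u_1$ or $u_2$ on $\Sigma\cup\{x\}$, and so satisfies $h$ and $L\cap\B(\Sigma)$. Thus both are $h$-types.

As a Boolean function, a $+$-formula is increasing in its even open atoms and decreasing in its odd ones. Hence $u_1\sqcap u_2\preceq_+u_i\preceq_+u_1\sqcup u_2$ for $i=1,2$. The values at $x$ are as required.

\paragraph{Conditions \cU{K} for $K\in\{\emptyset,+,-\}$.}
Every $A\in\B(\T)$ is tautologically equivalent to a disjunction of formulae
\[
F=\gamma\land M_1x\land\dots\land M_kx,
\]
where $\gamma\in\B(\Sigma)$ and $M_1x$ is $x$ or $\neg x$. The disjunction of the formulae $F^K$ serves as $A^K$, so it suffices to find $F^K$.

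If no $h$-type satisfies $F$, take $F^K=\bot$. Otherwise, let $\kappa$ be $h(\top)$ or $h(\bot)$ according as $M_1x$ is $x$ or $\neg x$, and put
\[
F^K=\gamma\land\kappa\land\bigwedge\{M_ix\mid M_ix\text{ is a $K$-formula}\}.
\]
Then $F^K\in\Con_K(h,F)$.

Let $u_2$ be an $h$-type satisfying $F^K$. Take an $h$-type satisfying $F$ and replace its values on $\Sigma$ by those of $u_2$. The resulting assignment $u_1$ satisfies $Z$ and $L\cap\B(\Sigma)$. It satisfies $F$ and $h$ because $u_2$ satisfies $\gamma$ and $\kappa$. So $u_1$ is an $h$-type.

Let $u$ be $u_1$, $u_1\sqcap u_2$, or $u_1\sqcup u_2$ according as $K$ is $\emptyset$, $+$, or $-$. Then $u\preceq_Ku_2$. Moreover $u(F)=1$, since each conjunct $M_ix$ at which a minimum is taken is true under both $u_1$ and $u_2$. Therefore $u_2$ satisfies all of $\Con_K(h,F)$, and $\{F^K\}$ is a base.

\medskip
Finally, suppose that $\Sigma=\{\bot\}$. For a $\theta$-diagram $A$, the formulae $A^K$ just constructed lie in $\B(X_\theta)$. So $\Lambda(\varphi)\subseteq\B(\Sub(\varphi))$, and Corollary \ref{cor:finite} gives the last assertion.
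\end{proof}

\begin{corollary}
Every extension of $\N$ by modal reduction principles, Rosser rules, and closed axioms enjoys ULIP. This includes:
\begin{itemize}
\item $\mathbf{NA}_{m,n}$, $\mathbf{N^+A}_{m,n}$, $\mathbf{NRA}_{m,n}$, and every logic obtained by combining their axioms and rules for several pairs $(m,n)$;
\item the extensions of $\N$ by any selection of $\Box x\to x$, $\Box x\to\Diamond x$, $x\to\Box\Diamond x$, $\Box x\to\Box\Box x$, $\Diamond x\to\Box\Diamond x$, $\Diamond\Box x\to\Box\Diamond x$, $\Box\Diamond x\to\Diamond\Box x$, and $\neg\Box\bot$, among them $\mathbf{NP}$, $\mathbf{ND}$, $\mathbf{NP4}$, and $\mathbf{ND4}$ of \cite{KK25}.
\end{itemize}
\end{corollary}

\begin{remark}
Reduction principles alone give continuum many extensions of $\N$. For $S\subseteq\mathbb{N}$, let $L_S=\N+\{\Diamond\Box^m\Diamond x\to x\mid m\in S\}$. Given $n\notin S$, make $x$ and $\Box\neg\Box^n\Diamond x$ false and all other atoms true. By Proposition \ref{prop:easy}, this is an $L_S$-valuation, and it refutes $\Diamond\Box^n\Diamond x\to x$. So the logics $L_S$ are pairwise distinct.
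\end{remark}

The criterion also applies to axioms with other connectives under $\Box$.

\begin{example}
The logic $\N+\Box(\Box x\to x)\to\Box x$ enjoys ULIP. It is contained in $\mathbf{GL}$, so it is consistent. Write $\lambda t$ for $\Box t\to t$. Let $\Sigma=\{\bot\}$, and let $\Top$ be the closure of $\{x\}$ under $\Box$ and $\lambda$. For $h=x$, every member of $\Top$ is derivable, so there is at most one type and the conditions are trivial.

Let $h$ be $\top$ or $\neg x$. Each member of $\Top$ is uniquely $\lambda^ir$ with $r$ an atom. Call $\{\Box\lambda^ir\mid i\ge0\}$ the \emph{block} of $r$. The instances of the axiom at $\Top$ say that the values in each block are nonincreasing in $i$. Making the block of $r$ true and all other atoms false satisfies these instances and $h$, and falsifies every $\lambda^ir$. So necessitation never applies, and the $h$-types are the assignments that satisfy $h$ and are nonincreasing on each block.

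The only atoms in a $+$-formula or a $-$-formula are the $\Box^kx$. Making all boxed atoms true, or all false, therefore gives the bounds in \cD. Given $A$, choose $n$ such that $A$ contains no atom from the block of $\Box^kx$ for any $k\ge n$. Let $A^+$ be the disjunction of the finitely many formulae $\bigwedge\{\Box^kx\mid k\le n,\ u(\Box^kx)=1\}$, where $u$ ranges over the $h$-types satisfying $A$. Then $h\Vdash A\to A^+$. Suppose that an $h$-type $u_2$ satisfies the disjunct given by $u$. Copying into $u$ the values of $u_2$ on the blocks of $\Box^kx$, $k\ge n$, gives an $h$-type $u_1\preceq_+u_2$ satisfying $A$. This proves \cU{+}. The same argument with $\neg\Box^kx$ proves \cU{-}.
\end{example}

\section{Separating the interpolation properties}\label{sec:sep}

Let $F=\Box x\land\neg\Box^2x$ and $\gamma_n=\Box\neg^{2n}\bot$. We consider three sets of axioms:
\begin{align*}
E_1&=\{x\to\Box x\lor\Box^2x\},\\
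E_2&=\{F\to\Box^3x\land\neg\Box^4x\},\\
E_3&=\{F\to\gamma_n\mid n\in\mathbb{N}\}.
\end{align*}
Let $L$ be $\N$ extended by some of them. Proposition \ref{prop:easy} (1) applies to $L$. We use the template $\Sigma\cup\{\Box^kx\mid k\ge0\}$, where $\Sigma$ is the set of all closed formulae if $E_3$ is present, and $\{\bot\}$ otherwise. A type $u$ is determined by its values on $\Sigma$ and its \emph{sequence} $(u(\Box^kx))_{k\ge0}$. For types agreeing on $\Sigma$, the relation $\preceq_+$ is the pointwise order of sequences.

\begin{proposition}\label{prop:seq}
Let $h$ be a constraint. If $L\vdash\neg h(\bot)$, then every $h$-type has the sequence $1^\omega$. Otherwise, the $h$-types are exactly the assignments satisfying $h$, $L\cap\B(\Sigma)$, and the instances of the axioms at all $\Box^kx$.
\end{proposition}
\begin{proof}
In the first case $h\Vdash x$, and necessitation gives every $\Box^kx$. In the second, take the values on $\Sigma$ from an $L$-valuation satisfying $h(\bot)$, together with the sequence $0^\omega$. This assignment satisfies the listed formulae. So no $\Box^kx$ is a tautological consequence of them, and necessitation never applies.
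\end{proof}

\begin{theorem}\label{thm:sep}
The following logics all enjoy CIP, and their other interpolation properties are as shown.
\begin{center}
\begin{tabular}{l|ccc}
 & UIP & LIP & ULIP\\ \hline
$\N$ & yes & yes & yes\\
$\N+E_2$ & yes & yes & no\\
$\N+E_1$ & yes & no & no\\
$\N+E_3$ & no & yes & no\\
$\N+(E_1\cup E_3)$ & no & no & no
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} gives CIP throughout, and UIP in the first three rows. Theorem \ref{thm:mrp} gives the first row. Since ULIP implies UIP and LIP, four assertions remain.

\paragraph{$\N+E_2$ and $\N+E_3$ enjoy LIP.}
In the first case of Proposition \ref{prop:seq}, types agreeing on $\Sigma$ are equal. In the second, note that for $e\in\{0,1\}$ the sequences $e1^\omega$ and $e0^\omega$ falsify every $F(\Box^kx)$. Given two $h$-types agreeing on $\Sigma$, keep their values on $\Sigma$ and let $e$ be the maximum, respectively minimum, of their values at $x$. The two sequences give the bounds required by \cD.

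\paragraph{$\N+E_1$ and $\N+(E_1\cup E_3)$ lack LIP.}
By Proposition \ref{prop:easy} (2), the valuation making all atoms true is an $L$-valuation. With its values on $\Sigma$, the sequences $101^\omega$ and $1101^\omega$ are $\top$-types. A lower bound giving $x$ the value $1$ would begin with $100$, contrary to $E_1$. So \cD\ fails.

\paragraph{$\N+E_3$ and $\N+(E_1\cup E_3)$ lack UIP.}
Let $w$ make every atom true except $\Box^2x$, and let $w_n$ make every atom true except $\gamma_n$. All of them satisfy the instances of $E_1$. They also satisfy the instances of $E_3$, since $w$ satisfies every $\gamma_m$ and $w_n$ falsifies every instance of $F$. Neither $\Box x$ nor $\neg^{2n}\bot$ is a theorem, so they are $L$-valuations by Proposition \ref{prop:easy}.

Suppose that $\chi$ is a post-interpolant of $(F,\{x\})$. It is closed, and $w(\chi)=1$ because $w(F)=1$. Choose $n$ with $\gamma_n\notin\Sub(\chi)$. Then $w_n(\chi)=1$ and $w_n(\gamma_n)=0$, which contradicts $L\vdash\chi\to\gamma_n$.

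\paragraph{$\N+E_2$ lacks ULIP.}
The axiom is $F\to F(\Box^2x)$. Iterating it gives $\Box^{2k+1}x\in\Con_+(\top,F)$ for all $k$. Let $C\in\Con_+(\top,F)$, and choose $k\ge1$ such that every atom of $C$ is some $\Box^jx$ with $j\le2k$. By Proposition \ref{prop:seq}, both $(01)^\omega$ and $1^{2k+1}(01)^\omega$ are $\top$-types. The first satisfies $F$, and hence $C$. As $C$ is increasing in its atoms, the second satisfies $C$ too. But the second falsifies $\Box^{2k+1}x$. So $\{C\}$ is not a base, and \cU{+} fails.
\end{proof}

The last two rows also show that the finiteness assumption in the second sentence of Theorem \ref{thm:main} (2) cannot be dropped.

\begin{thebibliography}{99}

\bibitem{FMT92}
M.~C. Fitting, V.~W. Marek, and M.~Truszczy\'nski.
The pure logic of necessitation.
\emph{Journal of Logic and Computation}, 2(3):349--373, 1992.

\bibitem{Kur24}
T.~Kurahashi.
The provability logic of all provability predicates.
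\emph{Journal of Logic and Computation}, 34(6):1108--1135, 2024.

\bibitem{KK25}
H.~Kogure and T.~Kurahashi.
Modal logical aspects of provability predicates and consistency statements.
arXiv:2511.15531, 2025.

\bibitem{KK23}
H.~Kogure and T.~Kurahashi.
Interpolation properties for the bimodal provability logic $\mathbf{GR}$.
arXiv:2311.10583, 2023.

\bibitem{Sat25}
Y.~Sato.
Uniform Lyndon interpolation for the pure logic of necessitation with a modal reduction principle.
arXiv:2503.10176, 2025.

\bibitem{Kur20}
T.~Kurahashi.
Uniform Lyndon interpolation property in propositional modal logics.
\emph{Archive for Mathematical Logic}, 59:659--678, 2020.

\bibitem{Bil07}
M.~B\'ilkov\'a.
Uniform interpolation and propositional quantifiers in modal logics.
\emph{Studia Logica}, 85:1--31, 2007.

\bibitem{Mar95}
M.~Marx.
\emph{Algebraic Relativization and Arrow Logic}.
PhD thesis, University of Amsterdam, 1995.

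\bibitem{LZ19}
O.~Lahav and Y.~Zohar.
Pure sequent calculi: analyticity and decision procedure.
\emph{ACM Transactions on Computational Logic}, 20(3), 2019.

\bibitem{CM21}
C.~Caleiro and S.~Marcelino.
On axioms and rexpansions.
In \emph{Arnon Avron on Semantics and Proof Theory of Non-Classical Logics}. Springer, 2021.

\end{thebibliography}

\end{document}
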